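\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Unramified double covers]{The unramified inverse Galois problem for the double covers of the alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12F12; 11R32, 11R29, 11N32}

\begin{abstract}
Let $n\geq 4$ and let $2.A_n$ be the double cover of the alternating group. Kim and K\"onig showed, assuming Bunyakovsky's conjecture, that $2.A_n$ is the Galois group of an everywhere unramified extension of a quadratic field. Unconditionally this was known for a set of $n$ of density zero. We prove it for every $n$, over infinitely many real and infinitely many imaginary quadratic fields, and we do the same for both double covers of $S_n$. The proof combines a degenerating pencil of polynomials, Hilbert reciprocity, and the theory of polynomial patterns in the primes.
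\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

It is a long-standing question whether every finite group is the Galois group of an unramified extension of some quadratic field. Here and below, \emph{unramified} refers to all places, the archimedean ones included. For abelian groups this is a question about class groups. The classical non-solvable examples are the alternating groups, treated by Uchida~\cite{Uch}, Yamamoto~\cite{Yam} and Yamamura~\cite{Yma}. They arise from $S_n$-extensions of $\Q$ whose inertia groups are generated by transpositions, since such an extension is unramified over its quadratic subfield. This paper concerns the non-split double cover $2.A_n$, where $n\geq4$.

The passage from $A_n$ to $2.A_n$ meets an obstruction at each ramified prime. If the inertia group is generated by a transposition, then Frobenius has to permute the other $n-2$ letters evenly, and one expects this to fail half of the time. One must therefore control a quadratic symbol at \emph{every} prime factor of a discriminant, whose degree in the available parameters grows with $n$.

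Kim and K\"onig~\cite{KK2} overcame this for all $n$ under Bunyakovsky's conjecture on prime values of polynomials. The best unconditional result is due to K\"onig~\cite[Th.~1.1]{K3}. He produced infinitely many imaginary quadratic fields with an unramified $2.A_n$-extension when
\[
n\equiv 3 \ (\mathrm{mod}\ 8) \text{ is prime},
\quad\text{or}\quad
n\equiv 2\ (\mathrm{mod}\ 8) \text{ and $n-1$ is a prime or a square}.
\]
He also settled $n=5$ in~\cite{K2} and $n=6$ in~\cite[Th.~4.1]{K3}, with real fields as well. The solvable case $n=4$ was known earlier (see~\cite{K1}). The case $n=7$ is recorded as open in~\cite[\S4]{K3}.

We solve the problem for all $n$. By a \emph{local specification} we mean a collection $\Sigma=(K_v)_{v\in S_0}$, where $S_0$ is a finite set of places of $\Q$ and $K_v$ is a quadratic \'etale $\Q_v$-algebra. Let $N_\Sigma(G,B)$ be the number of quadratic fields $K$ with $|\disc K|\leq B$ that have an unramified $G$-extension and satisfy $K\otimes\Q_v\cong K_v$ for all $v\in S_0$. We write $N_+(G,B)$ and $N_-(G,B)$ when the only requirement is that $K$ be real or imaginary, respectively. Throughout the paper,
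\[
e=\operatorname{lcm}(2,n).
\]

\begin{theorem}\label{thm:main}
Let $n\geq 4$ and let $\Sigma$ be any local specification. Then for all sufficiently large $B$,
\[
N_\Sigma(2.A_n,B)\gg \frac{B^{\frac{1}{n-1}\left(1+\frac1e\right)}}{(\log B)^{n-1}}.
\]
In particular, infinitely many real and infinitely many imaginary quadratic fields have an unramified Galois extension with group $2.A_n$.
\end{theorem}

The group $2.A_n$ lies in two double covers of $S_n$. In $2.S_n^+$ the transpositions lift to elements of order $2$, and in $2.S_n^-$ they lift to elements of order $4$. For these groups we obtain many more fields.

\begin{theorem}\label{thm:sym}
Let $n\geq 4$. There is a totally real, tamely ramified Galois extension of $\Q$ with group $2.S_n^+$ in which every ramification index is at most $2$. Moreover, for both signs and all sufficiently large $B$,
\[
N_\pm(2.S_n^+,B)\asymp B
\qquad\text{and}\qquad
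N_\pm(2.S_n^-,B)\gg \frac{B}{\log B}.
\]
\end{theorem}

The implied constant in Theorem~\ref{thm:main} is ineffective, and we do not expect the exponent to be sharp. The exceptional threefold and sixfold covers of $A_6$ and $A_7$ are not treated here.

We now describe the proof and the plan of the paper. In~\S\ref{s:prelim} we reduce the problem to local lifting problems, by a standard argument. Our fields will be splitting fields of $f(y)-t$, where $f$ is a fixed polynomial with rational critical points. The discriminant is then a product of linear factors $t-c_j$, a device used by Kedlaya~\cite{Ked} to produce squarefree discriminants. The polynomial is built in~\S\ref{s:pencil}. Its critical points are $0,\varepsilon,\varepsilon^2,\ldots,\varepsilon^{n-2}$, where $\varepsilon$ is small at finitely many places at once. This gives complete control at the primes dividing $n$, whatever $n$ is.

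In~\S\ref{s:detect} we express the obstruction at a large prime as a Legendre symbol, and we choose the local conditions at the remaining places. The next aim is to let each factor $t-c_j$ contribute a single large prime, so that Hilbert reciprocity determines its symbol. This use of reciprocity is familiar from conic bundles; see~\cite{CTS} and~\cite[\S3]{Sof}. It requires certain products of Hilbert symbols to be trivial. We verify this without computing any of the symbols, by applying reciprocity a second time in the limit $\varepsilon\to0$ (Lemma~\ref{lem:limit}).

The closest earlier argument is K\"onig's proof for $n=6$. It rests on a criterion~\cite[Prop.~4.2]{K3} that applies the Green--Tao theorem to a rational function with $2n-2$ rational critical values and suitable local properties. Such functions are not known for general $n$. Polynomials are easier to construct, but they are totally ramified at infinity. To stop this from producing ramification in the number field we take $t=\lambda/\mu^e$. We then need simultaneous prime values of the non-linear expressions $\lambda-c_j\mu^e$, up to fixed factors. These are polynomial patterns in the sense of Tao and Ziegler~\cite{TZ}; such patterns were previously applied to decomposition groups by Kim and K\"onig~\cite{KK1}. In~\S\ref{s:primes} we derive the version with congruence conditions that we need. Both theorems are proved in~\S\ref{s:final}.

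\begin{notation}
We put $\Gamma=\Gal(\overline\Q/\Q)$, and $\Gamma_K$ is the subgroup fixing a number field $K$. For a place $v$ of $\Q$ we fix a decomposition group $\Gamma_v$ and its inertia group $I_v$, with the convention $I_\infty=\Gamma_\infty$. The $p$-adic valuation is $\nu_p$, the Hilbert symbol is $(\cdot,\cdot)_v$, and $\chi_D$ is the character of $\Q(\sqrt D)$. The von Mangoldt function $\Lambda$ is extended to an even function on $\Z$. Implied constants may depend on $n$, on $\Sigma$, and on the auxiliary data chosen in terms of them.
\end{notation}

\section{Preliminaries}\label{s:prelim}

Let $z$ be the non-trivial element in the kernel of $2.S_n^+\to S_n$. We use the following facts from~\cite[\S2.7.2]{Wil}. The inverse image of $A_n$ is $2.A_n$, and both lifts of a transposition have order $2$. If $\wt\tau,\wt\tau'$ lift disjoint transpositions, then
\begin{equation}\label{eq:anti}
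\wt\tau\,\wt\tau'=z\,\wt\tau'\,\wt\tau .
\end{equation}
Hence $\wt\tau$ commutes with the lifts of any even permutation whose support is disjoint from that of $\tau$. Relation~\eqref{eq:anti} also holds in $2.S_n^-$. It shows that in either cover a subgroup that surjects onto $S_n$ is the whole group, and that $2.A_n$ is the only subgroup of index $2$.

Consider now any central extension of finite groups
\[
1\longrightarrow\{1,z\}\longrightarrow\wt G\longrightarrow G\longrightarrow1,
\]
and a continuous homomorphism $\rho:\Gamma\to G$. We identify $\{1,z\}$ with $\{\pm1\}$. A lift $\wt\rho$ of $\rho$, or of $\rho|_{\Gamma_v}$, will be called \emph{clean at $v$} if $z\notin\wt\rho(I_v)$. Equivalently, $\wt\rho(I_v)$ maps isomorphically onto $\rho(I_v)$. There are two evident cases in which $\rho|_{\Gamma_v}$ has a clean lift:
\begin{enumerate}
\item[(A)] $v$ is finite and $\rho(I_v)=1$, since we may lift the image of Frobenius arbitrarily;
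\item[(B)] $\rho(\Gamma_v)\subset\{1,\tau\}$, where $\tau$ is an involution that lifts to an involution.
\end{enumerate}

The next lemma is well known at the finite places; compare~\cite[Prop.~2.1.7]{Ser} and~\cite[Prop.~2.1]{K3}.

\begin{lemma}[Gluing local lifts]\label{lem:glue}
Assume that $\rho|_{\Gamma_v}$ has a clean lift for every place $v$, and that $\rho(I_q)$ has order $2$ for some prime $q\equiv3\pmod 4$. Then $\rho$ has a lift $\Gamma\to\wt G$ that is clean at every place.
\end{lemma}

\begin{proof}
The obstruction to lifting $\rho$ lies in $H^2(\Gamma,\{\pm1\})=\mathrm{Br}(\Q)[2]$. It vanishes at every place, so it vanishes by the Albert--Brauer--Hasse--Noether theorem. Let $\varphi$ be a global lift, and let $\wt\rho_p$ be a clean local lift at each prime $p$. Then $\varphi|_{\Gamma_p}=\wt\rho_p\,\omega_p$ for a character $\omega_p:\Gamma_p\to\{\pm1\}$. If $\varphi$ is unramified at $p$, then so are $\wt\rho_p$ and $\omega_p$. Thus only finitely many $\omega_p$ are ramified.

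By class field theory for $\Q$ there is a character $\omega:\Gamma\to\{\pm1\}$ that agrees with $\omega_p$ on $I_p$ for every $p$. The lift $\wt\rho=\varphi\omega$ is clean at all finite places.

It is clean at $\infty$ unless it sends complex conjugation to $z$. In that case we replace it by $\wt\rho\chi_{-q}$, which is trivial on complex conjugation. The only finite place where the inertia changes is $q$. Write $\wt\rho(I_q)=\{1,\wt\tau\}$. As $q$ is odd, $I_q$ has a unique character of order $2$. The new inertia group is therefore $\{1,z\wt\tau\}$, and this does not contain $z$.
\end{proof}

\section{Construction of the pencil}\label{s:pencil}

For a parameter $\varepsilon$ define
\begin{equation}\label{eq:f}
f(y)=n\int_0^y u\prod_{j=1}^{n-2}(u-\varepsilon^j)\,du .
\end{equation}
This is a monic polynomial of degree $n$ with coefficients in $\Q[\varepsilon]$. Its critical points are $a_0=0$ and $a_j=\varepsilon^j$ for $1\leq j\leq n-2$. For $0\leq j\leq n-2$ we define $c_j$, $g_j$ and $d_j$ by
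\[
c_j=f(a_j),\qquad f(y)-c_j=(y-a_j)^2g_j(y),\qquad d_j=\disc(g_j).
\]
Thus $c_0=0$, and
\begin{equation}\label{eq:disc}
\disc(f-t)=\pm n^n\prod_{j=0}^{n-2}(t-c_j).
\end{equation}

\begin{lemma}\label{lem:small}
Let $v$ be a place of $\Q$. The following hold for all sufficiently small $\varepsilon\in\Q_v^\times$.
\begin{enumerate}
\item The values $c_0,\ldots,c_{n-2}$ are distinct, and $d_j\,g_j(a_j)\neq0$ for all $j$.
\item The polynomial $g_0$ has $n-2$ distinct non-zero roots in $\Q_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\leq j\leq n-2$. Rescale the variable of integration in~\eqref{eq:f} by $\varepsilon^j$ and extract the largest power of $\varepsilon$ from each factor. This gives
\[
f(\varepsilon^ju)=\varepsilon^{k_j}\bigl(F_j(u)+\varepsilon R_j(u,\varepsilon)\bigr),
\qquad k_j=\frac{j(j-1)}2+j(n-j+1),
\]
where $R_j\in\Q[u,\varepsilon]$ and
\[
F_j(u)=(-1)^{j-1}n\,u^{n-j}\left(\frac{u}{n-j+1}-\frac1{n-j}\right).
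\]
We have $F_j(1)\neq0$ and $k_{j+1}-k_j=n-j>0$. For small $\varepsilon$ the values $c_1,\ldots,c_{n-2}$ are therefore non-zero and have distinct absolute values. The $a_j$ are distinct too, so $2g_j(a_j)=f''(a_j)\neq0$. A repeated root of $g_j$ would be a critical point with critical value $c_j$, hence equal to $a_j$. This is impossible, so $d_j\neq0$ and (1) follows.

The polynomial $F_j$ has the simple root $u_j=(n-j+1)/(n-j)$. By the implicit function theorem over $\Q_v$, the polynomial $f$ has a root $\varepsilon^j(u_j+o(1))\in\Q_v$ as $\varepsilon\to0$. These $n-2$ roots are non-zero and have distinct absolute values. Since $f=y^2g_0$, this proves (2).
\end{proof}

In particular, for $1\leq j\leq n-2$ both $c_j$ and $d_j$ are non-zero elements of $\Q[\varepsilon]$. Let $c_j^*$ and $d_j^*$ be their lowest non-zero coefficients. These depend only on $n$.

We now bring in the local specification $\Sigma=(K_v)_{v\in S_0}$. Choose a prime $q\equiv3\pmod4$ outside $S_0$ and put $K_q=\Q_q(\sqrt q)$. Let $S$ be a finite set of places that contains $S_0$, $q$, $\infty$, all primes $p\leq n$, and all primes at which some $c_j^*$ or $d_j^*$ is not a unit. For $v\in S\setminus(S_0\cup\{q\})$ put $K_v=\Q_v\times\Q_v$.

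\begin{lemma}[Reciprocity in the limit]\label{lem:limit}
There exists $\varepsilon\in\Q^\times$ such that the conclusions of Lemma~\ref{lem:small} hold for every $v\in S$, and
\begin{equation}\label{eq:limit}
\prod_{v\in S}(d_j,-c_j)_v=1\qquad(1\leq j\leq n-2).
\end{equation}
\end{lemma}

\begin{proof}
By weak approximation there is an $\eta\in\Q^\times$ that is as small as we please at all $v\in S$. Take $\varepsilon=\eta^2$. Each of $c_j/c_j^*$ and $d_j/d_j^*$ is a power of $\varepsilon$ times a polynomial in $\varepsilon$ with constant term $1$. For small $\eta$ these quotients are therefore squares in $\Q_v^\times$ for all $v\in S$. Hence the product in~\eqref{eq:limit} equals $\prod_{v\in S}(d_j^*,-c_j^*)_v$. A prime $p\notin S$ is odd, and $c_j^*,d_j^*$ are units at $p$, so $(d_j^*,-c_j^*)_p=1$. The claim now follows from Hilbert reciprocity.
\end{proof}

We fix this value of $\varepsilon$ for the rest of the paper. Thus $f\in\Q[y]$ and $a_j,c_j,d_j\in\Q$.

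\section{Detecting the local obstructions}\label{s:detect}

Choose a prime $\ell\notin S$ such that $\ell\equiv1\pmod n$ and every $d_j$ is a unit at $\ell$. Let $T\supset S\cup\{\ell\}$ be a finite set of places with the following property: for every $p\notin T$, the numbers
\[
\varepsilon,\qquad d_j,\qquad g_j(a_j),\qquad c_i-c_j\quad(i\neq j)
\]
are $p$-adic units. For such $p$ we have $p>n$, so $f$ and all $g_j$ lie in $\Z_p[y]$. For $t\in\Q\setminus\{c_0,\ldots,c_{n-2}\}$, let
\[
\rho_t:\Gamma\to S_n
\]
be the action on the roots of $f-t$. Lifts of $\rho_t$ are always taken to $2.S_n^+$.

We begin with the fibres near infinity.

\begin{lemma}\label{lem:infty}
Let $p>n$ be prime and let $t=up^{-nk}$, where $u\in\Z_p^\times$ and $k\geq1$. If $p\in T$, assume that $k$ is sufficiently large. Then the algebra $\Q_p[y]/(f-t)$ is unramified. It is a field if $y^n-u$ is irreducible modulo $p$.
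\end{lemma}

\begin{proof}
The monic polynomial $p^{nk}\bigl(f(p^{-k}y)-t\bigr)$ lies in $\Z_p[y]$. It reduces to $y^n-u$, which is separable over $\F_p$.
\end{proof}

The group-theoretic step in the next result is that of~\cite[Prop.~2.1(i)]{K3}.

\begin{proposition}[Large primes]\label{prop:large}
Let $p\notin T$ and $t\in\Q\setminus\{c_0,\ldots,c_{n-2}\}$.
\begin{enumerate}
\item If $\nu_p(t)$ is a negative multiple of $n$, or if $\nu_p(t-c_j)=0$ for all $j$, then $\rho_t$ is unramified at $p$.
\item If $\nu_p(t-c_j)=1$ for some $j$, then $\rho_t(I_p)$ is generated by a transposition. If in addition $\bigl(\frac{d_j}{p}\bigr)=1$, then $\rho_t|_{\Gamma_p}$ has a clean lift.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:infty} and~\eqref{eq:disc}.

In (2) we have $f-t\equiv(y-a_j)^2g_j\pmod p$. The reduction of $g_j$ is separable and does not vanish at $a_j$. Hensel's lemma gives a factorisation $f-t=hg$ into monic polynomials over $\Z_p$, with $h\equiv(y-a_j)^2$ and $g\equiv g_j\pmod p$. Since $h(a_j)g(a_j)=c_j-t$ has valuation $1$, the polynomial $h(y+a_j)$ is Eisenstein. The splitting field of $g$ is unramified.

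Let $\tau$ be the transposition of the roots of $h$, and let $\sigma$ be the permutation of the roots of $g$ induced by Frobenius. Then
\[
\rho_t(\gamma)=\tau^{\alpha(\gamma)}\sigma^{\beta(\gamma)}\qquad(\gamma\in\Gamma_p),
\]
where $\alpha:\Gamma_p\to\Z/2\Z$ is ramified and $\beta:\Gamma_p\to\widehat\Z$ is the quotient by $I_p$. Thus $\rho_t(I_p)=\{1,\tau\}$.

If $\bigl(\frac{d_j}{p}\bigr)=1$, then $\disc(g)$ is a square in $\Q_p$, so $\sigma$ is even. By~\eqref{eq:anti}, any lifts $\wt\tau$ and $\wt\sigma$ commute. As $\wt\tau^2=1$, the map $\gamma\mapsto\wt\tau^{\alpha(\gamma)}\wt\sigma^{\beta(\gamma)}$ is a clean lift.
\end{proof}

\begin{proposition}[The places in $T$]\label{prop:T}
There are non-empty open sets $U_v\subset\Q_v\setminus\{c_0,\ldots,c_{n-2}\}$, for $v\in T$, such that every $(t_v)\in\prod_{v\in T}U_v$ has the following properties.
\begin{enumerate}
\item For $v\in S$ we have $\Q_v[y]/(f-t_v)\cong K_v\times\Q_v^{\,n-2}$.
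\item For $p\in T\setminus S$ the algebra $\Q_p[y]/(f-t_p)$ is unramified, and for $p=\ell$ it is a field.
\item For $0\leq j\leq n-2$ we have $\prod_{v\in T}(d_j,t_v-c_j)_v=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Away from the $c_j$, the isomorphism class of the algebra is a locally constant function of $t_v$, and so are the Hilbert symbols. It is therefore enough to find one collection $(t_v)$ with these properties.

Let $v\in S$. By Lemma~\ref{lem:small}(2) and the implicit function theorem, for $t\in\Q_v$ near $0$ we have
\[
f(y)-t=(y^2+r_ty+s_t)\,G_t(y),
\]
where $G_t$ splits into distinct linear factors over $\Q_v$ and $G_t\to g_0$ as $t\to0$. The constant and linear coefficients give
\[
s_tG_t(0)=-t,\qquad r_tG_t(0)+s_tG_t'(0)=0 .
\]
Hence the quadratic factor has discriminant
\[
r_t^2-4s_t=\frac{4t}{g_0(0)}\bigl(1+o(1)\bigr).
\]
Every class in $\Q_v^\times/\Q_v^{\times2}$ contains arbitrarily small elements. We may therefore choose a small $t_v\neq0$ for which (1) holds and $(t_v-c_j)/(-c_j)$ is a square for $1\leq j\leq n-2$. By~\eqref{eq:limit},
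\begin{equation}\label{eq:overS}
\prod_{v\in S}(d_j,t_v-c_j)_v=1
\end{equation}
for these $j$. The same identity holds for $j=0$, because $d_0$ is a square in $\Q_v$ for all $v\in S$ by Lemma~\ref{lem:small}(2).

Now let $p\in T\setminus S$, so that $p>n$. Take $t_p=up^{-ek}$ with $k$ large, where $u=1$ if $p\neq\ell$ and $u$ is a primitive root modulo $\ell$ if $p=\ell$. Since $\ell\equiv1\pmod n$, Kummer theory shows that $y^n-u$ is irreducible over $\F_\ell$ in the latter case. Lemma~\ref{lem:infty} gives (2).

Finally, $e$ is even, so $t_p-c_j\in u\,\Q_p^{\times2}$ when $k$ is large. Thus $(d_j,t_p-c_j)_p=(d_j,u)_p$. This symbol is $1$, since either $u=1$ or both entries are units at the odd prime $\ell$. Together with~\eqref{eq:overS}, this proves (3).
\end{proof}

\section{Counting the prime patterns}\label{s:primes}

This section is independent of the preceding ones. Fix $k\geq2$ and polynomials $Q_0,\ldots,Q_{k-1}\in\Z[m]$ of degree at most $e$. We assume that $Q_0=0$ and that the coefficients of $m^e$ in $Q_0,\ldots,Q_{k-1}$ are distinct. Implied constants may depend on all the data that are declared fixed.

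\begin{proposition}\label{prop:primes}
Fix coprime integers $A_j>0$ and $b_j$ for $0\leq j<k$, and assume that every prime $p\leq k$ divides every $A_j$. Put
\[
\Phi_j(x,m)=b_j+A_j\bigl(x+Q_j(m)\bigr).
\]
Fix a bounded interval $J\subset\R$ of positive length and $\delta\in(0,1)$. For all large $M$, the number of $(x,m)\in\Z^2$ with
\begin{equation}\label{eq:box}
x\in M^eJ,\qquad(1-\delta)M<m\leq M,
\end{equation}
for which every $|\Phi_j(x,m)|$ is prime, is $\gg M^{e+1}(\log M)^{-k}$.
\end{proposition}

\subsection{Two results on Gowers norms}
For $s\geq2$ and a finitely supported $F:\Z\to\C$, the unnormalised Gowers norm is defined by
\[
\|F\|_s^{2^s}=\sum_{x\in\Z}\ \sum_{\mathbf h\in\Z^s}\ \prod_{\boldsymbol\omega\in\{0,1\}^s}\mathcal C^{|\boldsymbol\omega|}F(x+\boldsymbol\omega\cdot\mathbf h),
\]
where $\mathcal C$ is complex conjugation. It is a norm, and it is unchanged when $F$ is multiplied by a linear phase.

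The first result is the case of fixed polynomials in a theorem of Matthiesen, Ter\"av\"ainen and Wang~\cite[Prop.~3.1]{MTW}, which builds on Peluse~\cite{Pel}. Their statement singles out one index and has one unshifted function. The substitution $x\mapsto x-Q_l(m)$, for any $l\neq i$, puts our sum in that form.

\begin{lemma}\label{lem:vN}
Fix $C\geq1$. There are $s\geq2$ and $\kappa>0$ with the following property. Let $\theta,F_0,\ldots,F_{k-1}:\Z\to\C$ be bounded by $1$, and let each $F_j$ be supported in $[-CM^e,CM^e]$. Then for every $i$,
\[
\sum_{1\leq m\leq M}\theta(m)\sum_{x\in\Z}\prod_{j=0}^{k-1}F_j\bigl(x+Q_j(m)\bigr)
\ll M^{e+1}\left(\frac1M+\frac{\|F_i\|_s}{M^{e(s+1)/2^s}}\right)^{\kappa}.
\]
\end{lemma}

The second result compares $\Lambda$ with the Cram\'er model
\[
\Lambda_w(x)=\prod_{p\leq w}\frac{p}{p-1}\,\mathbf 1_{p\nmid x}.
\]

\begin{lemma}\label{lem:Leng}
Let $s\geq2$, $A>0$, $Y\geq3$ and $w=\exp((\log Y)^{1/10})$. Then
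\[
\bigl\|(\Lambda-\Lambda_w)\mathbf 1_{[1,Y]}\bigr\|_s\ll_{s,A}Y^{(s+1)/2^s}(\log Y)^{-A}.
\]
\end{lemma}

This is due to Leng~\cite{Len}, and it relies on the inverse theorem of Leng, Sah and Sawhney~\cite{LSS}. More precisely, Leng proves a stronger bound for a model that includes the contribution of a possible exceptional character; see~\cite[Prop.~4.6]{MTW}. By~\cite[Th.~2.5]{TT}, the normalised norm of that contribution is bounded by a negative power of the exceptional conductor. By Siegel's theorem this conductor exceeds any fixed power of $\log Y$.

\subsection{Proof of Proposition~\ref{prop:primes}}
Choose $C$ so that $|x+Q_j(m)|\leq CM^e$ throughout~\eqref{eq:box}. Then choose $Y\asymp M^e$ so that $|b_j+A_jx|\leq Y$ whenever $|x|\leq CM^e$, and let $w$ be as in Lemma~\ref{lem:Leng}. Define
\[
\mathcal S=\sum_{(x,m)}\prod_{j=0}^{k-1}\Lambda(\Phi_j(x,m)),
\qquad
\mathcal S_w=\sum_{(x,m)}\prod_{j=0}^{k-1}\Lambda_w(\Phi_j(x,m)),
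\]
where both sums run over~\eqref{eq:box}.

We first show that $\mathcal S-\mathcal S_w=o(M^{e+1})$. Put $J_0=M^eJ$, and $J_j=[-CM^e,CM^e]$ for $j\geq1$. Let
\[
E_j(x)=(\Lambda-\Lambda_w)(b_j+A_jx)\,\mathbf 1_{J_j}(x).
\]
The integer $b_j+A_jx$ is odd and hence non-zero. Split $J_j$ into two intervals according to its sign. On each of them, $x\mapsto|b_j+A_jx|$ is an affine bijection onto an arithmetic progression $P\subset[1,Y]$. The corresponding part of $E_j$ therefore has the same Gowers norm as $(\Lambda-\Lambda_w)\mathbf 1_P$. On $[1,Y]$ the function $\mathbf 1_P$ is a linear combination of linear phases, and the absolute values of the coefficients sum to $O(\log Y)$. Lemma~\ref{lem:Leng} and the triangle inequality give
\[
\|E_j\|_s\ll_A M^{e(s+1)/2^s}(\log M)^{-A}
\]
for every $A>0$.

Now replace the factors $\Lambda$ in $\mathcal S$ by $\Lambda_w$ one at a time. This writes $\mathcal S-\mathcal S_w$ as $k$ sums of the shape in Lemma~\ref{lem:vN}. In each, $\theta$ is the indicator function of the range of $m$, one function is some $E_i$, and all the functions are $O(\log M)$. Hence
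\[
\mathcal S-\mathcal S_w\ll_A M^{e+1}(\log M)^{k-\kappa A},
\]
which suffices when $A$ is large.

Next we bound $\mathcal S_w$ from below. Fix $m$, and let $\varrho_m(p)$ be the number of classes $x$ modulo $p$ for which $p\mid\prod_j\Phi_j(x,m)$. As $\gcd(A_j,b_j)=1$, we have $\varrho_m(p)\leq k$ for all $p$ and $\varrho_m(p)=0$ for $p\leq k$. This is a sieve problem of dimension at most $k$, uniformly in $m$. We apply the fundamental lemma~\cite[Lem.~6.3]{IK} with level $M^{e/2}$. Since $\log M/\log w\to\infty$, the number of $x\in M^eJ$ for which $\prod_j\Phi_j(x,m)$ has no prime factor $p\leq w$ is
\[
(1+o(1))\,|J|\,M^e\prod_{p\leq w}\left(1-\frac{\varrho_m(p)}p\right)+O\bigl(M^{e/2}(\log M)^k\bigr)\gg\frac{M^e}{(\log w)^k}.
\]
Each such $x$ has weight $\prod_{p\leq w}(1-1/p)^{-k}\gg(\log w)^k$. Summing over $m$ gives $\mathcal S_w\gg M^{e+1}$, and so $\mathcal S\gg M^{e+1}$.

For each $m$ there are $O(M^{e/2})$ values of $x$ for which some $|\Phi_j(x,m)|$ is a proper prime power. Their contribution to $\mathcal S$ is negligible. Every term of $\mathcal S$ is $O((\log M)^k)$, and the proposition follows. \qed

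\section{Applying Hilbert reciprocity}\label{s:final}

\subsection{Choice of the fibres}
Let the sets $U_v$ be as in Proposition~\ref{prop:T}. For each prime $p\in T$ choose $\lambda_p,\mu_p\in\Z_p$ with $\mu_p\neq0$ and $\lambda_p/\mu_p^e\in U_p$. Define positive rational numbers
\[
w_j=\prod_{p\in T}p^{\,\nu_p(\lambda_p-c_j\mu_p^e)}\qquad(0\leq j\leq n-2).
\]
Let $W$ be a sufficiently high power of the product of the primes in $T$. Choose integers $\lambda_0,\mu_0$ congruent to $\lambda_p,\mu_p$ modulo $W\Z_p$ for each such prime. Then all integers $\lambda\equiv\lambda_0$ and $\mu\equiv\mu_0\pmod W$ satisfy $\mu\neq0$ and
\begin{equation}\label{eq:local}
\lambda/\mu^e\in U_p,\qquad\nu_p(\lambda-c_j\mu^e)=\nu_p(w_j)\qquad(p\in T).
\end{equation}
We may also assume that $A_j=W/w_j$ is an integer whose prime factors are exactly the primes in $T$. The $c_j$ are integral outside $T$, so $b_j=(\lambda_0-c_j\mu_0^e)/w_j$ is an integer coprime to $A_j$.

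Let $H\geq1$ be a common denominator of the $c_j$. For $(x,m)\in\Z^2$ put
\[
\lambda=\lambda_0+Wx,\qquad\mu=\mu_0+HWm,\qquad t=\lambda/\mu^e .
\]
Then
\begin{equation}\label{eq:Phi}
\Phi_j(x,m):=\frac{\lambda-c_j\mu^e}{w_j}=b_j+A_j\bigl(x+Q_j(m)\bigr),
\end{equation}
where
\[
Q_j(m)=-\frac{c_j}{W}\bigl((\mu_0+HWm)^e-\mu_0^e\bigr)\in\Z[m].
\]
We have $Q_0=0$, and the coefficients $-c_jH^eW^{e-1}$ of $m^e$ are distinct. Since $T$ contains all primes up to $n$, Proposition~\ref{prop:primes} applies with $k=n-1$.

It remains to choose $J$ and $\delta$. Take a compact interval $V\subset U_\infty$ with an interior point $t_\infty$. Let $J$ be a short interval around $H^eW^{e-1}t_\infty$, and let $\delta$ be small. For large $M$, every $(x,m)$ in~\eqref{eq:box} then has $t\in V$. As $V$ contains no $c_j$, we also have
\begin{equation}\label{eq:sizes}
|\Phi_j(x,m)|\asymp M^e,\qquad 0<\mu\ll M .
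\end{equation}
Let $\mathcal P(M)$ be the set of pairs in~\eqref{eq:box} for which all the numbers $p_j=|\Phi_j(x,m)|$ are prime. By Proposition~\ref{prop:primes},
\begin{equation}\label{eq:count}
\#\mathcal P(M)\gg M^{e+1}(\log M)^{1-n}.
\end{equation}

\begin{proposition}\label{prop:final}
Let $M$ be large, let $(x,m)\in\mathcal P(M)$, and let $t=\lambda/\mu^e$. Then $\rho_t$ is surjective, and each $\rho_t(I_v)$ is trivial or generated by a transposition. Outside $T$ it ramifies exactly at $p_0,\ldots,p_{n-2}$. It has a surjective lift $\wt\rho_t:\Gamma\to2.S_n^+$ that is clean at every place.
\end{proposition}

\begin{proof}
We have $t\in U_v$ for all $v\in T$. By Proposition~\ref{prop:T}, for $v\in S$ the group $\rho_t(\Gamma_v)$ is trivial or generated by a transposition, and $\rho_t$ is unramified at the primes in $T\setminus S$. By (A) and (B) of~\S\ref{s:prelim}, there is a clean local lift at every $v\in T$.

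The $p_j$ lie outside $T$ by~\eqref{eq:local}, and they do not divide $\mu$ by~\eqref{eq:sizes}. They are distinct, because $p_i=p_j$ with $i\neq j$ would divide $(c_i-c_j)\mu^e$.

Let $p\notin T$ be different from all the $p_j$. If $p\mid\mu$, then $p\nmid\lambda$, since $|\lambda|=w_0p_0$. Hence $\nu_p(t)=-e\nu_p(\mu)$ is a negative multiple of $n$. If $p\nmid\mu$, then~\eqref{eq:Phi} gives $\nu_p(t-c_j)=0$ for all $j$. In both cases $\rho_t$ is unramified at $p$, by Proposition~\ref{prop:large}(1).

At $p_j$ we have $\nu_{p_j}(t-c_j)=1$, so the inertia group is generated by a transposition. We apply Hilbert reciprocity to $d_j$ and $\lambda-c_j\mu^e=\pm w_jp_j$. Outside $T\cup\{p_j\}$ both numbers are units at an odd prime, so their symbol is trivial. At $p_j$ the symbol is $\bigl(\frac{d_j}{p_j}\bigr)$. Since $\mu^e$ is a square, we obtain
\[
\left(\frac{d_j}{p_j}\right)=\prod_{v\in T}(d_j,\lambda-c_j\mu^e)_v=\prod_{v\in T}(d_j,t-c_j)_v=1
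\]
from Proposition~\ref{prop:T}(3). Proposition~\ref{prop:large}(2) now gives a clean lift at $p_j$.

The image of $\rho_t$ is transitive, because $f-t$ is irreducible over $\Q_\ell$. By Minkowski's theorem it is generated by the conjugates of the groups $\rho_t(I_p)$, hence by transpositions. It is therefore $S_n$.

Finally, $K_q$ is ramified, so $\rho_t(I_q)$ has order $2$. Lemma~\ref{lem:glue} provides a lift that is clean everywhere. It is surjective by~\eqref{eq:anti}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $(x,m)\in\mathcal P(M)$, let $L$ be the fixed field of $\ker\wt\rho_t$, and let $K\subset L$ be the quadratic field with character $\sgn\circ\rho_t$. Then $\Gal(L/K)\cong2.A_n$. By Proposition~\ref{prop:final}, every non-trivial inertia group of $L/\Q$, at a finite or infinite place, has order $2$ and is generated by a lift of a transposition. It therefore meets $2.A_n$ trivially, so $L/K$ is unramified. Proposition~\ref{prop:T}(1) shows that $K\otimes\Q_v\cong K_v$ for all $v\in S_0$.

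Outside $T$, the field $K$ ramifies exactly at $p_0,\ldots,p_{n-2}$. Hence $|\disc K|\ll M^{e(n-1)}$ by~\eqref{eq:sizes}. Moreover $K$ determines the pair $(\Phi_0,\Phi_1)$ up to $O(1)$ possibilities. This pair determines $\lambda$ and $\mu^e$, and hence $(x,m)$. Each field thus arises from $O(1)$ elements of $\mathcal P(M)$. The theorem follows from~\eqref{eq:count} on taking $M$ to be a small constant multiple of $B^{1/(e(n-1))}$. \qed

\subsection{Proof of Theorem~\ref{thm:sym}}
Take $S_0=\{2,\infty\}$, with $K_2$ and $K_\infty$ split. Fix one lift $\wt\rho=\wt\rho_t$ from Proposition~\ref{prop:final}, and let $L$ be the field it cuts out. Then $L$ is totally real, it is unramified at $2$, and all its ramification indices are at most $2$. This proves the first assertion.

Let $D>0$ be the discriminant of the unique quadratic subfield of $L$. It is odd, and its prime factors are exactly the primes that ramify in $L$. Let $K\neq\Q(\sqrt D)$ be any quadratic field with $D\mid\disc K$. Then $\Gal(LK/K)\cong2.S_n^+$, and $LK/K$ is unramified by Abhyankar's lemma. Such fields make up a positive proportion of the quadratic fields of either sign. Hence $N_\pm(2.S_n^+,B)\asymp B$.

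For the other cover, let $r$ be a prime such that $D'=\pm r$ satisfies $D'\equiv1\pmod{4D}$, and put $K=\Q(\sqrt{DD'})$. For each sign there are $\gg B/\log B$ such fields with $|\disc K|\leq B$. We show that each of them has an unramified $2.S_n^-$-extension.

Let $\mathcal D$ be the dihedral group of order $8$, generated by two reflections $s$ and $s'$. Use their images as a basis for the quotient of $\mathcal D$ by its centre, and regard $\psi=(\chi_D,\chi_{D'})$ as a homomorphism from $\Gamma$ to this quotient. For $p\mid D$ the character $\chi_{D'}$ is trivial on $\Gamma_p$. The character $\chi_D$ is trivial on $\Gamma_\infty$ and on $\Gamma_r$, because it is even and $r\equiv\pm1\pmod D$. At all other places $\psi$ is unramified. Thus (A) or (B) applies at every place.

Since $q\mid D$, Lemma~\ref{lem:glue} gives a lift $\wt\psi:\Gamma\to\mathcal D$ that is clean everywhere. Its non-trivial inertia groups are generated by reflections. On $\Gamma_K$ we have $\chi_D=\chi_{D'}$, so $\wt\psi(\Gamma_K)$ lies in the rotation subgroup $\langle ss'\rangle$. Identify this subgroup with the group $\mu_4$ of fourth roots of unity. We obtain an unramified character
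\[
\xi:\Gamma_K\to\mu_4\qquad\text{with}\qquad\xi^2=\chi_D|_{\Gamma_K}.
\]

Form the central product of $2.S_n^+$ and $\mu_4$ by identifying $z$ with $-1$. The elements $g\zeta$ with $\zeta^2=\sgn(g)$ form a subgroup isomorphic to $2.S_n^-$. The map $\gamma\mapsto\wt\rho(\gamma)\xi(\gamma)$ is a homomorphism from $\Gamma_K$ to this subgroup. It is unramified, because both $\wt\rho|_{\Gamma_K}$ and $\xi$ are. Its image surjects onto $S_n$, so it is all of $2.S_n^-$ by~\eqref{eq:anti}. \qed

\end{document}
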